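# The spectral determinant of the non-commutative harmonic oscillator: Painlevé VI and the modularity of all special values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the spectral determinant of the non-commutative harmonic oscillator through two Gamma functions and one Painlevé VI transcendent. It follows that every special value $\zeta_Q(k)$, $k\ge2$, is an explicit combination of Riemann zeta values and iterated Eichler integrals of modular forms for $\Gamma_0(2)$. These forms may have poles at one CM point, and the poles are already unavoidable for $k=4$. We also compute the partition function, prove the quasi-partition function conjecture of Kimoto and Wakayama, and evaluate the Euler constant of the oscillator.

## 1. Introduction

Let $\alpha,\beta>0$ with $\alpha\beta>1$. The non-commutative harmonic oscillator of Parmeggiani and Wakayama [PW] is the operator
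$$Q=AH+J\Big(x\partial_x+\frac12\Big),\qquad H=\frac{-\partial_x^2+x^2}2,\quad A=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
on $L^2(\mathbb R;\mathbb C^2)$. Its eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ define
$$\zeta_Q(s)=\sum_n\lambda_n^{-s},\qquad \mathcal D(\lambda)=\prod_n\Big(1-\frac\lambda{\lambda_n}\Big)e^{\lambda/\lambda_n},\qquad Z(t)=\sum_ne^{-t\lambda_n}.$$
Throughout, $\gamma$ is Euler's constant, $\zeta_n=\zeta(n,\frac12)=(2^n-1)\zeta(n)$ for $n\ge2$, and
$$h_0=\frac1{\alpha\beta},\qquad \kappa=\frac1{\sqrt{\alpha\beta-1}},\qquad r=\frac{\alpha-\beta}{\alpha+\beta},\qquad L=\frac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}}.$$

### 1.1. What was known

Ichinose and Wakayama [IW] continued $\zeta_Q$ meromorphically, with a single simple pole at $s=1$ of residue $2L$. Kimoto and Wakayama [KW2] proved that
$$\zeta_Q(k)=2L^k\Big(\zeta_k+\sum_{1\le j\le k/2}r^{2j}R_{k,j}(\kappa)\Big),\tag{1}$$
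where the *anomaly* $R_{k,j}$ is a sum of $k$-fold integrals of algebraic functions. The central question of their work is whether these numbers are governed by modular forms.

- Ochiai [O] showed that $R_{2,1}=\zeta_2\cdot{}_2F_1(\frac14,\frac34;1;-\kappa^2)^2$. A series for $R_{3,1}$ is in [KW1].
- The paper [KW2] finds the Taylor coefficients of the first anomalies $R_{k,1}$, the Apéry-like numbers. For even $k$ it relates an auxiliary generating function of these numbers to modular forms and their integrals, most completely for $k=2,4$.
- Understanding the first higher anomaly $R_{4,2}$ is posed as a problem in [KW3, §3.3].
- Nakahama [N] extended the integral formulas to Hurwitz-type zeta functions and to Rabi models.
- Wakayama and Zudilin [WZ] evaluated the determinants in the integrands of $R_{k,j}$. They announce further work on modularity and on a parity decomposition of $R_{k,j}$, which I have not seen.

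Finding a formula for $Z(t)$ is stated as open in [KW3] and [WZ]. Kimoto and Wakayama conjecture [KW3, §5] that $Z$ equals its *quasi-partition function*, the Laurent series built from the residue of $\zeta_Q$ and its values at non-positive integers. They also ask [KW2, §3.6] about the Euler constant
$$\gamma_Q=\lim_{s\to1}\Big(\zeta_Q(s)-\frac{2L}{s-1}\Big).$$

### 1.2. The determinant

For $0<h<1$, relate two variables $u$ and $v$ by
$$u=\int_0^v\frac{d\tilde v}{\sqrt{1+h\sinh^2\tilde v}}.$$
Write $s=\sinh v$, $c=\cosh v$, $N=1+hs^2$ and $\theta=h(1-h)\,d/dh$. Consider the initial value problem
$$\theta^2u=\frac{h(1-h)}4u+\frac h{16}\,scN^{1/2}-\frac{\mu^2h(1-h)}4\,scN^{-3/2},\tag{2}$$
$$u(h_0)=0,\qquad\theta u(h_0)=\tfrac12\nu\sqrt{1-h_0}.$$
Equation (2) is R. Fuchs's form (see [M1]) of the Painlevé VI equation for $y=-1/s^2$, with parameters $(0,-\frac18,0,\frac{1-\mu^2}2)$. The proofs use only (2) itself.

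**Theorem 1.** *For small $(\mu,\nu)\in\mathbb C^2$ the solution exists on $(0,h_0]$, and*
$$\sigma=2\lim_{h\to0}\theta u,\qquad W=\int_0^{h_0}\frac{s^2}N\,dh$$
*are holomorphic in $(\mu,\nu)$. For small $\lambda$, with $\mu=L\lambda$ and $\nu=r\mu$,*
$$\mathcal D(\lambda)=\frac{\pi\,e^{\mu(W+2\gamma+4\log2)}}{\Gamma(\frac12-\mu-\sigma)\,\Gamma(\frac12-\mu+\sigma)}.\tag{3}$$
*Equivalently,*
$$\sum_{k\ge2}\frac{\zeta_Q(k)}k\lambda^k=\sum_{n\ge2}\frac{\zeta_n}n\big((\mu+\sigma)^n+(\mu-\sigma)^n\big)-\mu W.\tag{4}$$
*Moreover,*
$$\prod_n\Big(1-\frac{\lambda^2}{\lambda_n^2}\Big)=\frac{\cos2\pi\mu+\cos2\pi\sigma}2.\tag{5}$$
*Thus $\cos2\pi\sigma$ extends to an entire function of $\lambda$, and the numbers $\pm\lambda_n$ are exactly the roots of $\cos2\pi\sigma=-\cos2\pi L\lambda$, with multiplicity.*

### 1.3. Modularity of all special values

Let $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. On $\Gamma_0(2)$ we use the Hauptmodul and the Eisenstein series of weights 2 and 4,
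$$h=-64\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}},\qquad E=2E_2(2\tau)-E_2(\tau),\qquad F=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}.$$
The function $h$ maps the vertical half-line above $\tau_*=(1+i)/2$ bijectively onto $(0,1)$. On this half-line write $q=-e^z$. Let $\tau_0$, with coordinate $z_0$, be the point where $h=h_0$.

Define polynomials $U_n,V_n\in\mathbb Q[h]$ by
$$s^2=\sum_{n\ge1}U_nu^{2n},\qquad s^2/N=\sum_{n\ge1}V_nu^{2n}.$$
With $\omega=E/(1-h)$, put $f_1=0$ and
$$f_n=4^{-n-1}hU_n\,\omega^{n+1}\quad(n\ge2),\qquad g_n=4^{-n}h(1-h)V_n\,\omega^{n+1}\quad(n\ge1).$$
These are meromorphic modular forms of weight $2n+2$ for $\Gamma_0(2)$. They vanish at $i\infty$ and have poles only on the orbit of $\tau_*$ (see §4).

Let $\mathcal I_d$ be the $\mathbb Q$-span of $1$ and the iterated Eichler integrals, in the sense of Manin [M2],
$$\int_{z_1<\dots<z_e<z_0}\ \prod_{i=1}^e\phi_i(z_i)(z_0-z_i)^{l_i}\,dz_i.\tag{6}$$
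Here $e\le d$, each $\phi_i$ is one of the forms $f_n,g_n$, and $0\le l_i\le\operatorname{wt}\phi_i-2$. For $e=1$ the integral is $l!\,D^{-l-1}\phi$, where $D^{-1}q^n=q^n/n$.

**Theorem 2.** *Set $\zeta_1=1$. For all $k\ge2$ and $1\le j\le k/2$,*
$$R_{k,j}=E(\tau_0)^j\sum_{0\le d<k/2}\zeta_{k-2d}\,I_{k,j,d}(\tau_0),\qquad I_{k,j,d}\in\mathcal I_d.\tag{7}$$
*The $I_{k,j,d}$ are obtained in finitely many steps from (4) and the recursion (19) below. For $j=1$ they involve only the Eisenstein series $F$. With*
$$M=\frac{F(E^2-64F)(E^2-128F)}{E^3}=q-160q^2+9972q^3-\cdots,$$
*the first cases are*
$$R_{2,1}=\frac{\pi^2}2E,\qquad R_{3,1}=E\big(21\zeta(3)+48D^{-3}F\big),$$
$$R_{4,1}=E\big(\pi^4+32\pi^2D^{-2}F\big),\qquad R_{4,2}=E^2\Big(\frac{\pi^4}6-8\pi^2D^{-4}M\Big).$$

**Corollary.**

(a) *The Taylor coefficients of $R_{k,j}$ in $\kappa^2$ lie in $\mathbb Q\pi^2+\mathbb Q\pi^4+\dots+\mathbb Q\pi^k$ for even $k$. They lie in $\mathbb Q+\mathbb Q\zeta(3)+\mathbb Q\zeta(5)+\dots+\mathbb Q\zeta(k)$ for odd $k$.*

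(b) *As a function of $\tau_0$, $R_{4,2}$ has no meromorphic continuation to $\tau_*$. So it is not a rational expression in holomorphic modular forms of $\tau_0$, their derivatives and their iterated integrals.*

Part (a) may overlap with the parity decomposition announced in [WZ].

### 1.4. The partition function

Let $\varrho=\kappa+\sqrt{1+\kappa^2}$ and $C_\pm=\begin{pmatrix}0&\varrho^{\pm1}\\\varrho^{\mp1}&0\end{pmatrix}$. For $t>0$ define
$$\varphi_j(t)=\int\frac{t\;d\ell}{\sqrt{\operatorname{tr}\big(e^{t\ell_1C_+}e^{t\ell_2C_-}\cdots e^{t\ell_{2j-1}C_+}e^{t\ell_{2j}C_-}\big)-2}},$$
where $d\ell$ is the uniform probability measure on the simplex $\ell_i>0$, $\sum\ell_i=1$.

**Theorem 3.** *For every $t>0$,*
$$Z(Lt)=\frac1{\sinh(t/2)}+2t\sum_{j\ge1}\frac{r^{2j}}{(2j)!}\frac{d^{2j}}{dt^{2j}}\big(t^{2j-2}\varphi_j(t)\big),\tag{8}$$
*and the series converges geometrically. With $t_1=L(1-|r|)\varrho^{-2}$, the function $Z$ extends to an odd meromorphic function on $\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge t_1\}$. The quasi-partition function conjecture holds:*
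$$Z(t)=\frac{2L}t+\sum_{n\ge0}\zeta_Q(-n)\frac{(-t)^n}{n!}\qquad(0<|t|<t_1).\tag{9}$$
*Finally,*
$$\gamma_Q=2L\Big(\gamma+\log(4L)+\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)}\,{}_2F_1\big(\tfrac12,j;j+\tfrac12;-\kappa^2\big)\Big).\tag{10}$$

### 1.5. Method and related ideas

We do not evaluate the integrals in (1). Instead we place $Q-\lambda$ in a four-parameter family of tridiagonal matrices that is preserved by the Toda flow, up to rescaling. The flow carries $Q-\lambda$ to a diagonal matrix, and the change of the determinant along the way can be computed exactly.

The link between Heun connection problems and Painlevé VI is well known [LLNZ]. Connection formulas of the shape "Gamma factors times an exponential" were derived from conformal field theory in [BIPT] and studied rigorously, as perturbation series, in [LN]. Isomonodromy was applied to the Rabi model in [CAQ]. Our proofs do not use these results. The passage to $\tau$ in §4 is a nonlinear version of the variation of constants used in [KW2]. Section 5 starts from two trace identities that also appear in [N].

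## 2. Tridiagonal determinants and a Toda flow

Fix $\vartheta$ with $\frac12\sqrt{h_0}<\vartheta<\frac12$, and let
$$\Omega=\{(G_0,G_1,m_0,m_1)\in\mathbb C^4:\ |G_i|<\vartheta^2,\ |m_i|<(1-2\vartheta)/4\}.$$
Indices of $G$ and $m$, and of $p$ and $\varepsilon$ below, are read modulo 2. Put
$$S=G_0+G_1,\qquad\delta=G_0-G_1,\qquad m=\frac{m_0+m_1}2,\qquad w=\frac{m_0-m_1}2.$$
For $y_0\in\{\frac14,\frac34\}$ let
$$y_k=y_0+k,\qquad b_k=y_k-m_k,\qquad a_k=G_k\big(y_k^2+y_k+\tfrac3{16}\big)=G_k(k+1)(k+2y_0).$$
Note that $a_{-1}=0$. Define
$$d_{-1}=0,\qquad d_0=1,\qquad d_{k+1}=b_kd_k-a_{k-1}d_{k-1}.$$
Thus $d_n$ is the determinant of the $n\times n$ symmetric tridiagonal matrix with diagonal entries $b_k$ and off-diagonal entries $\sqrt{a_k}$.

### 2.1. Asymptotics

The equations
$$p_k=1-G_{k+1}/p_{k+1}\qquad(k=0,1)$$
define a contraction of the bidisc $|p_k-1|\le\vartheta$. So they have a unique solution there, and it is holomorphic on $\Omega$. Put $\Lambda=p_0+p_1-1$. Then $\operatorname{Re}\Lambda\ge1-2\vartheta$, and the relations $p_0p_1=p_0-G_0=p_1-G_1$ give
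$$p_0-p_1=\delta,\qquad2p_0p_1=1+\Lambda-S,\qquad\Lambda^2=1-2S+\delta^2.\tag{11}$$
Put $\hat\mu=2m/\Lambda$ and $\varepsilon_k=m_{k+1}-\hat\mu p_{k+1}$. Then $\varepsilon_0+\varepsilon_1=-\hat\mu$.

**Lemma 1.** *The $d_k$ do not vanish on $\Omega$. There is a holomorphic function $\Phi_{y_0}$ on $\Omega$ such that, uniformly on $\Omega$,*
$$d_{k+1}/d_k=p_k(y_k+\varepsilon_k)+O(1/k),$$
$$\log d_{2n}=\sum_{k<2n}\log y_k+n\log(p_0p_1)-\frac{\hat\mu}2\log n+\Phi_{y_0}+O(1/n).\tag{12}$$

*Proof.* The ratios $x_k=d_{k+1}/d_k$ satisfy $x_k=b_k-a_{k-1}/x_{k-1}$. We claim that $\operatorname{Re}x_k\ge\vartheta(k+2y_0)$. We have $\operatorname{Re}b_k\ge k+2y_0\vartheta$, which proves the claim for $k=0$. If it holds for $k-1$, then $|a_{k-1}/x_{k-1}|\le\vartheta k$. It then holds for $k$, because $1-\vartheta>\vartheta$.

Let $\tilde x_k=p_k(y_k+\varepsilon_k)$. For large $k$,
$$\tilde x_k+\frac{a_{k-1}}{\tilde x_{k-1}}=p_k(y_k+\varepsilon_k)+(1-p_k)(y_k-\varepsilon_{k+1})+O(1/k)=b_k+O(1/k).$$
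Hence
$$x_k-\tilde x_k=\frac{a_{k-1}}{x_{k-1}\tilde x_{k-1}}(x_{k-1}-\tilde x_{k-1})+O(1/k).$$
The multiplier has modulus at most $\vartheta/(1-\vartheta)+O(1/k)$, and $\vartheta/(1-\vartheta)<1$. Therefore $x_k-\tilde x_k=O(1/k)$, and
$$\log x_k=\log y_k+\log p_k+\varepsilon_k/y_k+O(k^{-2}).$$
Summing over $k<2n$ gives (12). ∎

Let $\iota$ exchange $(G_0,m_0)$ and $(G_1,m_1)$, and put
$$\Phi=\sum_{y_0\in\{1/4,\,3/4\}}(\Phi_{y_0}+\Phi_{y_0}\circ\iota).$$
For functions of $\lambda$ near $0$, write $f\equiv g$ if $f-g$ is affine in $\lambda$.

**Lemma 2.** $\ \Phi\big(\frac{h_0}4,\frac{h_0}4,\frac\lambda{2\beta},\frac\lambda{2\alpha}\big)\equiv\log\mathcal D(\lambda)$.

*Proof.* The Hermite functions $e_l$ satisfy $He_l=(l+\frac12)e_l$ and
$$(x\partial_x+\tfrac12)e_l=\tfrac12\sqrt{l(l-1)}\,e_{l-2}-\tfrac12\sqrt{(l+1)(l+2)}\,e_{l+2}.$$
Also $A^{-1/2}JA^{-1/2}=\sqrt{h_0}\,J$. So $\frac12A^{-1/2}(Q-\lambda)A^{-1/2}$ splits into four tridiagonal chains. Along each chain $l$ increases in steps of 2, and the two coordinates of $\mathbb C^2$ alternate. With $2y_k=l+\frac12$, these are the four matrices entering $\Phi$ at the stated point.

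Let $Q_n$ be the compression of $Q$ to the Hermite functions with $l<4n$. Then $\det(Q_n-\lambda)$ is a constant multiple of the product of the four determinants $d_{2n}$. At our point the first three terms of (12) are affine in $\lambda$. So for $k\ge2$ the coefficient of $\lambda^k$ in $\Phi$ is $-\frac1k\lim_n\operatorname{tr}Q_n^{-k}$.

The quadratic forms of $Q$ and $H$ are comparable, so the Hermite functions span a form core for $Q$. By the min–max principle, the $i$-th eigenvalue of $Q_n$ decreases to $\lambda_i$. Monotone convergence gives $\operatorname{tr}Q_n^{-k}\to\zeta_Q(k)$. ∎

### 2.2. The flow

Define an $\iota$-invariant vector field $X$ on $\Omega$ by
$$XG_k=G_k\big(1-2S-2\delta w+(-1)^k(2w+\delta)\big),$$
$$Xm_k=-Sm_k-(-1)^k\delta\big(m_k^2+\tfrac3{16}\big).$$

**Proposition 3.** $\ X\Phi=1-\Lambda+2\delta w+\hat\mu\,(1-\Lambda-\delta^2)$.

*Proof.* Put $\rho_k=S+(-1)^k\delta(y_k+m_k)$. We have
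$$a_k-a_{k-1}=Sy_k+(-1)^k\delta\big(y_k^2+\tfrac3{16}\big),\qquad b_{k+1}-b_k=1+2(-1)^kw,$$
$$\rho_k+\rho_{k+1}=2S+2\delta w-(-1)^k\delta.$$
Therefore
$$Xb_k=(a_k-a_{k-1})-\rho_kb_k,\qquad Xa_k=a_k(b_{k+1}-b_k)-(\rho_k+\rho_{k+1})a_k.$$
So $X$ acts on $d_n$ as the sum of two derivations in the variables $a_k,b_k$.

The first is the Toda derivation $\partial b_k=a_k-a_{k-1}$, $\partial a_k=a_k(b_{k+1}-b_k)$. It satisfies $\partial d_n=a_{n-1}d_{n-1}$. This is clear for $n=0,1$, and inductively
$$\partial d_{n+1}=a_nd_n-a_{n-1}(d_n-b_{n-1}d_{n-1}+a_{n-2}d_{n-2})=a_nd_n.$$
The second rescales rows and columns, and it multiplies $d_n$ by $-(\rho_0+\dots+\rho_{n-1})$. Using the recursion for $d_{2n+1}$ and Lemma 1, we obtain
$$X\log d_{2n}=b_{2n}-\frac{d_{2n+1}}{d_{2n}}-n(\rho_0+\rho_1)=(1-p_0)(2n+y_0)-m_0-p_0\varepsilon_0-n(\rho_0+\rho_1)+O(1/n).$$

By Cauchy's estimates we may also apply $X$ to (12). Both results are expansions in $n$, $\log n$ and $1$. Their constant terms give
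$$X\Phi_{y_0}=(1-p_0)y_0-m_0-p_0\varepsilon_0.$$
Summing over the four chains,
$$X\Phi=1-\Lambda-4m-2(p_0\varepsilon_0+p_1\varepsilon_1).$$
By (11),
$$p_0\varepsilon_0+p_1\varepsilon_1=(1+\Lambda)m-\delta w-\hat\mu(1+\Lambda-S).$$
Substituting $2m=\hat\mu\Lambda$ and $\Lambda^2=1-2S+\delta^2$ gives the result. ∎

## 3. Proof of Theorem 1

With $s,c,N,\theta$ as in §1.2, consider the system
$$\theta v=\frac{P+hsc}2,\qquad\theta P=-\frac h2P+\frac{hsc}{2N}\big(P^2-(1-h)\mu^2\big)-\frac38hscN,\tag{13}$$
with $v(h_0)=0$ and $P(h_0)=\nu\sqrt{1-h_0}$. Since $1-h+hc^2=N$, it implies
$$\theta\log N=hscP/N+hs^2.\tag{14}$$

**Step 1: existence down to $h=0$.** Let $T=\log\frac{h_0(1-h)}{h(1-h_0)}\ge0$. Then $\theta=-d/dT$ and $h\le Ke^{-T}$, where $K$ denotes constants depending only on $h_0$. Let $Y(T)$ be the maximum of $|P|$ and $|v|/(1+T')$ over $0\le T'\le T$.

Suppose $|\mu|\le1$. As long as $Y$ is below a small constant,
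$$|hsc|+|hs^2|\le Ke^{-T/2}Y,\qquad\text{hence}\qquad|\theta P|+|\theta v-P/2|\le Ke^{-T/2}Y.$$
Integrating gives $Y(T)\le|\nu|+K\int_0^Te^{-T'/2}Y\,dT'$. Gronwall's inequality then gives $Y\le K|\nu|$. So for small $\nu$ the solution exists for all $T\ge0$, and
$$|v|\le K|\nu|(1+T),\qquad|P|\le K|\nu|,\qquad|hsc|+|hs^2|+|\theta P|\le K|\nu|e^{-T/2}.\tag{15}$$
In particular $P(0)=\lim_{h\to0}P$ and the integral $W$ converge uniformly. Both are therefore holomorphic in $(\mu,\nu)$.

**Step 2: the system implies (2).** Let $B(v,h)=\frac h2\int_0^vc^2N^{-1/2}\,dv$. Regarding $u$ as a function of $(v,h)$, we have
$$B=\frac{hsc}{2\sqrt N}+h(1-h)\,\partial_hu,\qquad\partial_hB=\frac u4+\frac{sc}{4\sqrt N}.$$
In each identity both sides vanish at $v=0$ and have the same $v$-derivative. The first identity gives
$$\theta u=\frac P{2\sqrt N}+B.$$
From (13), (14) and the second identity,
$$\theta\frac P{2\sqrt N}=-\frac{hc^2P}{4\sqrt N}-\frac{\mu^2h(1-h)sc}{4N^{3/2}}-\frac3{16}hsc\sqrt N,$$
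$$\theta B=\frac{hc^2P}{4\sqrt N}+\frac{h(1-h)}4u+\frac14hsc\sqrt N.$$
Their sum is (2), and the initial conditions agree. By (15), $B\to0$ and $N\to1$ uniformly as $h\to0$. Thus $\sigma=P(0)$.

**Step 3: the system is the flow of $X$.** Define a curve $\mathbf x(h)$ by
$$G_k=\frac{h\,e^{2(-1)^kv}}{4N},\qquad m_k=\frac{\mu\sqrt{1-h}+(-1)^kP}{2N}.$$
By (15) it stays in $\Omega$ when $(\mu,\nu)$ is small. Along it,
$$NS=\frac h2+hs^2,\qquad\delta=\frac{hsc}N,\qquad w=\frac P{2N},\qquad\Lambda=\frac{\sqrt{1-h}}N,\qquad\hat\mu=\mu.$$
The formula for $\Lambda$ follows from (11) and $\operatorname{Re}\Lambda>0$. By (13) and (14),
$$\begin{aligned}
\theta\log G_k&=1-h-hs^2-\delta P+(-1)^k(P+hsc)=N\,X\log G_k,\\
\theta m&=-N(S+2\delta w)m=N\,Xm,\\
\theta w&=-N\big(Sw+\delta(m^2+w^2+\tfrac3{16})\big)=N\,Xw.
\end{aligned}$$
So $\theta=NX$ along the curve. We also have $N(1-\delta^2)=1+h(1-h)s^2/N$. Proposition 3 and (14) now give
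$$\theta\big(\Phi(\mathbf x(h))-\log N\big)=(1+\mu)\big(1-\sqrt{1-h}\big)+\mu\,h(1-h)\frac{s^2}N.\tag{16}$$

**Step 4: the two endpoints.** Take $\mu=L\lambda$ and $\nu=r\mu$. Divide (16) by $h(1-h)$ and integrate over $(0,h_0)$. Since $N=1$ at both ends,
$$\Phi(\mathbf x(h_0))\equiv\Phi(\mathbf x(0))+\mu W.$$
The point $\mathbf x(h_0)$ is the one in Lemma 2. The other endpoint is $\mathbf x(0)=(0,0,\frac{\mu+\sigma}2,\frac{\mu-\sigma}2)$. There the four matrices are diagonal and $p_0=p_1=1$, so
$$\Phi(\mathbf x(0))=\lim_{n\to\infty}\Big(2\mu\log n+\sum_{l<4n}\sum_\pm\log\Big(1-\frac{\mu\pm\sigma}{l+\frac12}\Big)\Big)\equiv-\sum_{n\ge2}\frac{\zeta_n}n\sum_\pm(\mu\pm\sigma)^n.$$
Thus the two sides of (4) differ by an affine function. Both are $O(\lambda^2)$, so they are equal.

Formula (3) follows from
$$\log\Gamma(\tfrac12-x)=\log\sqrt\pi+(\gamma+2\log2)x+\sum_{n\ge2}\zeta_nx^n/n.$$
Finally, (13) depends only on $\mu^2$ and is odd in $(v,P)$. Hence $\sigma$ is odd in $\lambda$ and $W$ is even. Multiplying (3) at $\lambda$ and $-\lambda$ and using Euler's reflection formula gives (5). ∎

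## 4. Proof of Theorem 2 and the Corollary

We use the classical identities of Ramanujan's theory of signature 4 (see [BBG]):
$$Dh=hE,\qquad\frac h{1-h}=-\frac{64F}{E^2},\qquad E={}_2F_1\Big(\frac14,\frac34;1;\frac h{h-1}\Big)^2.\tag{17}$$
The last one holds near $i\infty$, and by continuation on our half-line. The zeros of $E$ are simple and form the orbit of $\tau_*$. The function $1-h$ has double zeros there and no others. Also $h$ has a simple zero at $i\infty$ and a simple pole at the cusp $0$.

**The forms.** At fixed $h$ we have $\partial_u^2s=(1+h)s+2hs^3$ and $s=u+O(u^3)$. By induction, the coefficient of $u^{2n+1}$ in $s$ has degree at most $n$ in $h$. Hence $U_n$ and $V_n$ have degree at most $n-1$.

The form $\omega$ has weight 2. It has simple poles on the orbit of $\tau_*$ and a simple zero at the cusp $0$. So $f_n$ and $g_n$ are holomorphic at both cusps and have the properties stated in §1.3. From $V_1=1$ and $U_2=(1+h)/3$ we get
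$$g_1=-16F,\qquad f_2=-M/3.$$

**The equation in the modular variable.** By (17), $D=\omega\theta$. The hypergeometric equation says that $\chi=\sqrt\omega$ satisfies
$$\theta^2\chi=\Big(\frac{h(1-h)}4+\frac h{16}\Big)\chi.$$
Put $u=\frac12\chi\psi$. Then
$$D\psi=2(\chi\,\theta u-u\,\theta\chi),\qquad D^2\psi=2\chi^3\Big(\theta^2u-\frac{h(1-h)}4u-\frac h{16}u\Big).$$
We have $scN^{1/2}=\frac12\partial_u(s^2)$ and $scN^{-3/2}=\frac12\partial_u(s^2/N)$. So (2) becomes
$$D^2\psi=\mathcal N:=\sum_{n\ge1}n\,(f_n-\mu^2g_n)\,\psi^{2n-1}.\tag{18}$$
This is an identity of power series in $(\mu,\nu)$, since $\psi=O(\nu)$. The initial values are $\psi(z_0)=0$ and $D\psi(z_0)=\xi$, where $\xi=\nu\sqrt{E(\tau_0)}$.

As $h\to0$ we have $\chi\to1$, $\theta\chi=O(h)$ and $u=O(|\log h|)$. Hence $D\psi\to\sigma$, uniformly for small complex $(\mu,\nu)$. Taking Taylor coefficients therefore commutes with this limit, and likewise with the integral defining $W$. Since $D=d/dz$ and $dh=h(1-h)\omega\,dz$, we obtain, coefficient by coefficient,
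$$\begin{gathered}
\psi(z)=\xi(z-z_0)+\int_z^{z_0}(z'-z)\,\mathcal N(z')\,dz',\\
\sigma=\xi-\int_{-\infty}^{z_0}\mathcal N\,dz,\qquad W=\sum_{n\ge1}\int_{-\infty}^{z_0}g_n\psi^{2n}\,dz.
\end{gathered}\tag{19}$$

**Iteration.** Iterating (19) writes $\sigma$ and $W$ as sums, with rational coefficients, of integrals indexed by rooted trees. A vertex $i$ carries a variable $z_i$ and a factor $f_n(z_i)$ or $\mu^2g_n(z_i)$. It has $2n-1$ inputs. Each input is one of the following:

- a leaf, which contributes $\xi(z_i-z_0)$;
- another vertex $i'$ with $z_{i'}>z_i$, which contributes $z_{i'}-z_i$.

For $W$, the root instead carries $g_n$ and has $2n$ inputs.

At most $2n$ of these linear factors involve $z_i$, and $2n$ is the weight of the form at $i$ minus 2. Expand them in the variables $z_0-z_i$, and split the domain according to the order of the $z_i$. This shows that a tree with $e$ vertices contributes an element of $\mathcal I_e$. The same splitting gives $\mathcal I_d\mathcal I_{d'}\subset\mathcal I_{d+d'}$.

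Replacing a leaf by a vertex raises the total degree in $(\mu,\xi)$ by $2n-2$ for $f_n$ (where $n\ge2$), and by $2n$ for $g_n$. Both are positive even numbers. Consequently:

- the terms of $\sigma$ have degree $2d+1$, with coefficients in $\mathcal I_d$;
- the terms of $(\mu\pm\sigma)^n$ have degree $n+2d$, with coefficients in $\mathcal I_d$;
- the terms of $\mu W$ have degree $2d+1$, with coefficients in $\mathcal I_d$.

The parameters $h_0$ and $r$ are independent. So by (1), $\frac2kR_{k,j}$ is the coefficient of $\mu^{k-2j}\nu^{2j}$ on the right of (4). Since $\xi^{2j}=E^j\nu^{2j}$, this proves (7). For $j=1$ we need only the part of $\sigma$ linear in $\xi$ and the part of $W$ quadratic in $\xi$. These involve only $g_1=-16F$.

One iteration of (19) gives
$$\sigma=\xi+16\mu^2\xi\,D^{-2}F-4\xi^3D^{-4}M+(\text{degree}\ge5),$$
$$W=-32\xi^2D^{-3}F+(\text{degree}\ge4).$$
Substituting in (4) gives the four displayed formulas. ∎

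*Proof of the Corollary.* The forms $f_n,g_n$ lie in $q\mathbb Q[[q]]$. Termwise integration shows that the integrals (6) do too. Also $\kappa^2=h_0/(1-h_0)=-64q+\cdots$, so $q\in\mathbb Q[[\kappa^2]]$. Thus (7) gives (a).

For (b), $D^4(R_{4,2}/E^2)=-8\pi^2M$ has a pole of order exactly 3 at $\tau_*$, because $F(\tau_*)\ne0$. The fourth derivative of a meromorphic function cannot have such a pole. ∎

**Checks.** The formula for $R_{2,1}$ is Ochiai's. The rational part of $R_{3,1}$ is $-\frac34\kappa^2+\frac{195}{256}\kappa^4+\cdots$. The coefficient of $\zeta_2$ in $R_{4,1}$ is $-\kappa^2+\frac{33}{32}\kappa^4+\cdots$. These agree with the values $\tilde J_3(1)=\tilde J_4(1)=1$, $\tilde J_3(2)=\frac{65}{48}$ and $\tilde J_4(2)=\frac{11}8$ tabulated in [KW2].

## 5. Proof of Theorem 3

**Step 1: a resolvent expansion.** Put $H_\pm=\frac12(-\varrho^{\mp1}\partial_x^2+\varrho^{\pm1}x^2)$. Each is unitarily equivalent to $H$. Diagonalizing $J$ and conjugating by $e^{i\pi H/4}$ turns $A^{-1/2}QA^{-1/2}$ into $\sqrt{1-h_0}\,\mathbf H$, where $\mathbf H=\operatorname{diag}(H_+,H_-)$. With suitable phases, it turns $A^{-1}$ into $\frac{\alpha+\beta}{2\alpha\beta}(1+r\Sigma)$, where $\Sigma$ exchanges the two components. So $Q^{-1}$ is similar to $L\,\mathbf H^{-1}(1+r\Sigma)$.

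For $\operatorname{Re}\mu>0$,
$$1+\mu\mathbf H^{-1}(1+r\Sigma)=(1+\mu\mathbf H^{-1})\big(1+r\mu(\mathbf H+\mu)^{-1}\Sigma\big),\qquad\|r\mu(\mathbf H+\mu)^{-1}\Sigma\|\le|r|.$$
The regularized determinant $\det_2$ is multiplicative here, because the correction term is the trace of an off-diagonal operator. Take logarithms, expand the second factor, and differentiate twice in $\mu$. This gives
$$\sum_n\frac1{(L\lambda_n+\mu)^2}=2\zeta\big(2,\mu+\tfrac12\big)+\sum_{j\ge1}\frac{r^{2j}}j\,\partial_\mu^2\big(\mu^{2j}T_j(\mu)\big),\tag{20}$$
where $T_j(\mu)=\operatorname{Tr}\big[\big((H_++\mu)^{-1}(H_-+\mu)^{-1}\big)^j\big]$.

**Step 2: a trace formula.** For $t>0$ let
$$\mathcal K=e^{-t\ell_1H_+}\cdots e^{-t\ell_{2j}H_-},\qquad g=e^{t\ell_1C_+}\cdots e^{t\ell_{2j}C_-}.$$
Let $a,b>0$. Direct substitution in the heat equations shows that
$$\mathcal K\big(b^{-n-1/2}x^ne^{-ax^2/2b}\big)=b'^{\,-n-1/2}(x^n+\text{lower terms})\,e^{-a'x^2/2b'},\qquad\binom{a'}{b'}=g\binom ab.$$
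The matrix $g$ has positive entries and determinant 1. Take $(a,b)$ to be its Perron eigenvector, with eigenvalue $\varpi>1$. In the corresponding Hermite basis, $\mathcal K$ is triangular with diagonal entries $\varpi^{-n-1/2}$. Hence $\operatorname{Tr}\mathcal K=(\operatorname{tr}g-2)^{-1/2}$.

Writing each resolvent as a Laplace integral now gives
$$T_j(\mu)=2j\int_0^\infty e^{-\mu t}k_j(t)\,dt,\qquad k_j(t)=\frac{t^{2j-2}\varphi_j(t)}{(2j)!}.\tag{21}$$

**Step 3: bounds uniform in $j$.** The formula $\varphi_j=\int t\operatorname{Tr}\mathcal K\,d\ell$ extends $\varphi_j$ holomorphically to $\operatorname{Re}t>0$. Hölder's inequality for Schatten norms, with exponents $1/\ell_i$, gives
$$|\varphi_j(t)|\le\frac{|t|}{2\sinh(\operatorname{Re}t/2)}.\tag{22}$$

Next, $\operatorname{tr}g-2$ is an even entire function of $t$ that vanishes at $0$. Its $t^2$-coefficient is
$$1+4\kappa^2p(1-p)\ge1,\qquad p=\ell_1+\ell_3+\dots+\ell_{2j-1}.$$
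Its $t^n$-coefficient has modulus at most $2\varrho^n/n!$. So $\operatorname{Re}\big((\operatorname{tr}g-2)/t^2\big)>\frac12$ for $|t|\le\varrho^{-2}$. Thus every $\varphi_j$ is even, holomorphic and bounded by 2 on this one disc.

Fix $r'$ with $|r|<r'<1$. In what follows $K$ is independent of $j$ and $t$. We apply Cauchy's formula
$$k_j^{(2j)}(t)=\frac1{2\pi i}\oint\frac{z^{2j-2}\varphi_j(z)}{(z-t)^{2j+1}}\,dz$$
on two contours.

- For complex $|t|\le(1-r')\varrho^{-2}$, use $|z|=\varrho^{-2}$. There $|z-t|\ge r'|z|$, so $|k_j^{(2j)}(t)|\le Kr'^{-2j}$.
- For real $t>0$, use the circle $|z-t|=r'|z|$. It is $t$ times a fixed circle, it encloses $t$, and it lies in $\operatorname{Re}z>t/2$. By (22), $|k_j^{(2j)}(t)|\le Kr'^{-2j}t^{-2}e^{-t/5}$.

Together these give
$$|k_j^{(2j)}(t)|\le Kr'^{-2j}e^{-t/5}\qquad(t\ge0).\tag{23}$$
For each fixed $j$, the lower derivatives of $k_j$ also decay exponentially, by (22) and Cauchy's estimates.

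**Step 4: inversion.** The function $k_j$ vanishes to order $2j-2$ at $0$. Integrating (21) by parts, we find that $\mu^{2j}T_j(\mu)$ differs from $2j\int_0^\infty e^{-\mu t}k_j^{(2j)}dt$ by an affine function of $\mu$. So (20) becomes
$$\int_0^\infty e^{-\mu t}\,tZ(Lt)\,dt=\int_0^\infty e^{-\mu t}\Big(\frac t{\sinh(t/2)}+2t^2\sum_{j\ge1}r^{2j}k_j^{(2j)}(t)\Big)dt.$$
The interchange of sum and integral is justified by (23). Uniqueness of the Laplace transform proves (8).

By the first bound in Step 3, $\sum_jr^{2j}k_j^{(2j)}$ is even and holomorphic for $|t|<(1-|r|)\varrho^{-2}$. Hence $Z(t)-2L/t$ is odd and holomorphic for $|t|<t_1$. Since $Z$ is holomorphic for $\operatorname{Re}t>0$, the rule $Z(-t)=-Z(t)$ gives the stated continuation.

In the Mellin integral $\Gamma(s)\zeta_Q(s)=\int_0^\infty t^{s-1}Z(t)\,dt$, compare residues at $s=-n$. This identifies the coefficient of $t^n$ in $Z$ with $(-1)^n\zeta_Q(-n)/n!$, and proves (9).

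**Step 5: the Euler constant.** The Mellin transform of (8) is
$$L^{-s}\zeta_Q(s)=2\zeta\big(s,\tfrac12\big)+\frac2{\Gamma(s)}\sum_{j\ge1}r^{2j}\int_0^\infty t^sk_j^{(2j)}(t)\,dt.$$
By (23) the series is holomorphic near $s=1$. At $s=1$ the integral equals
$$k_j^{(2j-2)}(0)=\frac{\varphi_j(0)}{2j(2j-1)}.$$
Under $d\ell$ the variable $p$ has the Beta$(j,j)$ distribution, so $4p(1-p)$ has the Beta$(j,\frac12)$ distribution. Euler's integral gives
$$\varphi_j(0)=\int\big(1+4\kappa^2p(1-p)\big)^{-1/2}d\ell={}_2F_1\big(\tfrac12,j;j+\tfrac12;-\kappa^2\big).$$
Since $\zeta(s,\frac12)=\frac1{s-1}+\gamma+\log4+O(s-1)$, formula (10) follows. ∎
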